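# Computing Simulation at the Cost of the Minimal Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a Kripke structure with $n$ states, $m$ transitions and $p$ simulation equivalence classes. Ranzato computed its simulation preorder in $O(pm\log n)$ time and $O(p^2\log p+n\log n)$ bits, and Cécé lowered the time to $O(pm)$ in the same space. We show that $p$ need only multiply the number $q\le\min(m,p^2)$ of transitions that survive simulation minimization. Our algorithm runs in $O(m\log p+pq)$ time, or in $O(m\sqrt{p\log p}+pq)$ time within the space bound of Ranzato and Cécé. A third implementation takes $O(pm\log p)$ time and only $O(p^2+n\log p)$ bits, the size of the output. For dense structures that minimization does not shrink, we give a randomized algorithm running in $n^3/2^{\Omega(\sqrt{\log n})}$ time.

## 1 Introduction

A common reason for computing the simulation preorder is to replace a large system by a small equivalent one before model checking it. Ideally one would pay little more than the cost of reading the large system, plus the cost of computing simulation on the small one. This paper gives an algorithm with that running time.

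**State of the Art.** The algorithms of Henzinger, Henzinger and Kopke [12] and of Bloom and Paige [2] take $O(nm)$ time. Their successors work on blocks of states, so their costs depend on the number $p$ of simulation classes. The table compares the main ones with our algorithm QSim. The parameter $q$ counts the transitions of the simulation quotient after the redundant ones, which lead to "little brothers" [3], have been dropped.

| Algorithm | Space (bits) | Time |
|---|---|---|
| Gentilini, Piazza, Policriti [7, 9] | $O(p^2\log p+n\log n)$ | $O(p^2m)$ |
| Ranzato, Tapparo [19] | $O(pn\log n)$ | $O(pm)$ |
| Markovski [16], as reported in [18] | $O((n+p^2)\log p)$ | $O(m+pn+p^3)$ |
| Ranzato [18] | $O(p^2\log p+n\log n)$ | $O(pm\log n)$ |
| Cécé [5] | $O(p^2\log p+n\log n)$ | $O(pm)$ |
| **QSim (a)** | $O(p^2\log p+m\log n)$ | $O(m\log p+pq)$ |
| **QSim (b)** | $O(p^2\log p+n\log n)$ | $O(m\sqrt{p\log p}+pq)$ |
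| **QSim (c)** | $O(p^2+n\log p)$ | $O(pm\log p)$ |

The closest earlier result is Cécé's, and $O(pm)$ is treated as the best known time bound in [5, 11]. Space $O(p^2+n\log p)$ is regarded as optimal because the output has this size. It was attained by Bustan and Grumberg [3] with a much larger running time, and in $O(pm)$ time for acyclic structures [8].

All these time bounds are at least cubic in $n$ in the worst case. Cairo and Rizzi [4] asked for a subcubic algorithm. They gave one for acyclic structures and proved that the problem is at least as hard as Boolean matrix multiplication.

**Contributions.** QSim (b) is never asymptotically worse than Cécé's algorithm in time or in space, and it is faster by a factor of order $\min(\sqrt{p/\log p},\,m/q)$. With working memory proportional to the input, QSim (a) raises this factor to $\min(p/\log p,\,m/q)$. Its time bound exceeds Markovski's by at most a factor $\log p$. On Example 2.1 it is $O(n^2\log n)$, while every earlier bound in the table is $\Omega(n^3)$. QSim (c) meets Ranzato's time bound in optimal space.

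To our recollection, the end of [5] proposes the goal $O(m\log n+pq')$, where $q'\ge q$ counts all transitions of the quotient. Bound (a) implies this one.

We take from [18] the idea of splitting on a maximal successor block, and from [5] the use of block representatives and maximal transitions. Counters go back to [12, 17] and the smaller-half principle to [13]. The improvements come from three further ideas.

1. A maximal transition of a representative is never destroyed, since its target can only shrink. All work on the relation can therefore be charged to the $q$ transitions of the final minimal structure.
2. Blocks are split one at a time, and each split reuses what the previous split on the same pair of blocks established.
3. A counter can be replaced by an outward search in an adjacency array, starting at the transition just lost. This needs no stored data and has logarithmic amortized overhead.

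When $q=\Theta(m)$, bounds (a) and (b) give no gain in time over [5]. Section 5 addresses the dense instances of this kind. It extends the technique of Larsen and Williams [15] to compute simulation on arbitrary structures in $n^3/2^{\Omega(\sqrt{\log n})}$ randomized time. To our knowledge this is the first such bound below $n^3/\log^c n$ for every $c$.

## 2 Background

**Notation.** A Kripke structure $(\Sigma,\to,\ell)$ has $n$ states, $m$ transitions and a state labeling $\ell$. We write $\mathrm{pre}$ and $\mathrm{post}$ for predecessors and successors, $P_\ell$ for the partition by labels, and $P(s)$ for the block of a partition $P$ that contains $s$. Inside $O(\cdot)$, $\log x$ means $\log_2(x+1)$.

We use a RAM with $\Theta(\log n)$-bit words and, as in [18], do not count the read-only input as working space. For each state $s$ the input provides the number of $P_\ell(s)$, the list $\mathrm{pre}(s)$ and the sorted array $\mathrm{post}(s)$. The algorithm of [18] needs only successor lists. QSim (a) can build our format from these within its bounds, while (b) and (c) assume it.

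**Simulation Preorder and Minimal Structure.** A relation $R\subseteq\Sigma\times\Sigma$ is a *simulation* if, for all $(s,t)\in R$, we have $\ell(s)=\ell(t)$ and each $s\to s'$ is matched by some $t\to t'$ with $(s',t')\in R$. The largest simulation $R_{\rm sim}$ is a preorder, also written $\le$. Its $p$ equivalence classes form the partition $P_{\rm sim}$, which $\le$ partially orders.

Among the classes that a state reaches in one step, consider the maximal ones. Equivalent states have the same maximal successor classes. We let $q$ be the number of pairs $(A,C)$ of classes such that $C$ is a maximal successor class of the states of $A$. Thus $q\le\min(m,p^2)$.

To shorten the bounds we assume $n\le m$ and $p\le q$, which holds when every state has a successor. In general, read $m+n$ for $m$ and $q+p$ for $q$.

**Example 2.1.** Take equally labeled states $c_0,\dots,c_k$ and $u_1,\dots,u_{k-1}$, with transitions $c_i\to c_{i-1}$, and $u_i\to c_j$ for $j\le i$. Add a state with its own label and with transitions to and from all the others. Then $c_i\le c_j$ iff $i\le j$, and $u_i$ is equivalent to $c_{i+1}$. Hence $p=k+2$ and $q=2k+2$, while $m$ and $q'$ are $\Theta(k^2)$. No two states are bisimilar, so a preliminary bisimulation reduction does not help.

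## 3 Logical Simulation Algorithm

### 3.1 Partition-Relation Pairs

A *partition-relation pair* (PR) $\langle P,\trianglelefteq\rangle$ consists of a partition and a relation on its blocks. It stands for the relation $\mathrm{Rel}=\{(s,t)\mid P(s)\trianglelefteq P(t)\}$. We write $A\lhd B$ if $A\trianglelefteq B$ and $A\ne B$.

A PR is *sound* if $\trianglelefteq$ is a partial order, $R_{\rm sim}\subseteq\mathrm{Rel}$, and $\mathrm{Rel}$ relates only equally labeled states. By antisymmetry, the blocks of a sound PR are unions of simulation classes, so $|P|\le p$.

Fix a sound PR. A state $s$ *hits* a block $C$ if $s\in\mathrm{pre}(C)$. Let $\mathrm{Top}(s)$ be the set of maximal blocks among those hit by $s$, and put
$$\downarrow s=\{x\in\Sigma\mid P(x)\trianglelefteq P(t)\text{ for some }t\in\mathrm{post}(s)\}.$$
This set is a downward closed union of blocks, so
$$\downarrow s\subseteq\;\downarrow t\iff \mathrm{post}(s)\subseteq\;\downarrow t\iff C\subseteq\;\downarrow t\text{ for all }C\in\mathrm{Top}(s).\tag{1}$$
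By soundness, $s\le t$ implies $\downarrow s\subseteq\;\downarrow t$.

Each block $A$ has a *representative* $r_A\in A$. For blocks $A,B,C$ define:

- $N(A,C)=|A\cap\mathrm{pre}(C)|$;
- $\mathrm{Hit}(A,C)$ iff $r_A$ hits $C$;
- $\mathrm{Above}(A,C)$ iff $r_A$ hits some $E\rhd C$;
- $\mathrm{Fail}(A,B)$ iff $\downarrow r_A\not\subseteq\;\downarrow r_B$.

Thus $C\subseteq\;\downarrow r_A$ iff $\mathrm{Hit}(A,C)$ or $\mathrm{Above}(A,C)$.

### 3.2 Splitting and Deleting

Call $(A,C)$ *mixed* if $0<N(A,C)<|A|$. Call it *critical* if it is mixed and $\mathrm{Above}(A,C)$ is false. This is a version, for representatives, of Ranzato's criterion [18, Theorem 4.1].

**Lemma 3.1.** *If a sound PR has no critical pair, then $\downarrow s=\;\downarrow r_A$ whenever $s\in A\in P$.*

*Proof.* Let $s$ hit $C$. Either $\mathrm{Above}(A,C)$ holds, or $(A,C)$ is not mixed and so $r_A$ hits $C$. In both cases $C\subseteq\;\downarrow r_A$. Conversely, let $C\in\mathrm{Top}(r_A)$. Then $\mathrm{Above}(A,C)$ is false, so $(A,C)$ is not mixed and $s$ hits $C$. Now apply (1). ∎

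> **Algorithm QSim.** Start from $\langle P_\ell,\mathrm{id}\rangle$ with arbitrary representatives, and repeat the following.
>
> **Split step**, if some pair $(B,C)$ is critical. Choose $D$ maximal in $\{D\trianglerighteq C\mid N(B,D)>0\}$. Replace $B$ by $B^+=B\cap\mathrm{pre}(D)$ and $B^-=B\setminus\mathrm{pre}(D)$. Both parts inherit the relations of $B$ with the other blocks, and between them only $B^-\lhd B^+$ holds. The part containing $r_B$ keeps it, and the other part gets a new representative.
>
> **Deletion step**, otherwise. Let $\mathrm{Del}=\{(A,B)\mid A\lhd B\text{ and }\mathrm{Fail}(A,B)\}$. If $\mathrm{Del}$ is empty, stop. If not, remove it from $\trianglelefteq$.

**Theorem 3.2 (Correctness).** *Every PR computed by QSim is sound. QSim stops with $P=P_{\rm sim}$ and $\mathrm{Rel}=R_{\rm sim}$.*

*Proof.* The initial PR is sound. Consider a split step on a sound PR. The pair $(B,D)$ is mixed: this is given if $D=C$, and if $D\rhd C$ then $r_B$ does not hit $D$. So both parts are nonempty. Replacing an element of a partial order by a two-element chain yields a partial order.

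The pairs removed from $\mathrm{Rel}$ are those of $B^+\times B^-$. Suppose $s\le t$ for such a pair. Since $s$ hits $D$, the state $t$ hits some $E\trianglerighteq D$. Maximality of $D$ forces $E=D$, which contradicts $t\in B^-$. Hence the new PR is sound.

A deletion step intersects $\trianglelefteq$ with the preorder given by $\downarrow r_A\subseteq\;\downarrow r_B$, so the result is a partial order. If $(A,B)\in\mathrm{Del}$, $s\in A$ and $t\in B$, then Lemma 3.1 gives $\downarrow s\not\subseteq\;\downarrow t$. Thus $s\not\le t$, and the new PR is sound.

Every step but the last shrinks $\mathrm{Rel}$, so QSim stops. At that point Lemma 3.1 and (1) give $\mathrm{post}(s)\subseteq\;\downarrow t$ for all $(s,t)\in\mathrm{Rel}$. So $\mathrm{Rel}$ is a simulation containing $R_{\rm sim}$, and the two are equal. Antisymmetry gives $P=P_{\rm sim}$. ∎

We will use the following consequences.

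- There are fewer than $p$ splits, and fewer than $2p$ blocks ever exist.
- A representative remains one forever, so there are $p$ of them in all.
- The relation $\mathrm{Rel}$ and the sets $\downarrow s$ only shrink. By (1), once $\mathrm{Fail}$ holds for two representatives it holds for them forever.

A step causes a *loss* $(B,C)$ if $r_B$ was already a representative, and the states of $C$ belonged to $\downarrow r_B$ before the step but do not afterwards. Here $B$ and $C$ are blocks of the partition after the step.

## 4 Efficient Implementation

### 4.1 Data Structures

Implementations (a) and (b) keep the states in an array in which each block is an interval. Each state knows its position. The matrices $\trianglelefteq$, $N$, $\mathrm{Hit}$ and $\mathrm{Fail}$ are stored explicitly and resized by doubling, at total cost $O(p^2)$.

A maximal element of a set of blocks is found in $O(p)$ time by one pass, in which the candidate is replaced whenever a block above it appears.

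Give each state the weight $w(s)=1+|\mathrm{pre}(s)|+|\mathrm{post}(s)|$, and let $W=w(\Sigma)=O(m)$. Every block has a *name*, which its states store. At a split the heavier part keeps the name and the lighter part gets a fresh one, with ties broken arbitrarily. So the blocks that successively bear a name form a decreasing chain. A block can be addressed in constant time by its name or by its representative.

**Lemma 4.1.** *The lighter parts of all splits have total weight at most $W\log_2p$.*

*Proof.* The quantity $\sum_{B\in P}w(B)\log_2(W/w(B))$ is nonnegative, and by concavity it is at most $W\log_2p$. Splitting $B$ with lighter part $X$ raises it by at least $w(X)\log_2(w(B)/w(X))\ge w(X)$. ∎

Let $Y$ be a set of states with a constant-time membership test, and let $t\in\mathrm{post}(s)\setminus Y$. The procedure $\mathrm{Probe}(s,t,Y)$ decides whether $s\in\mathrm{pre}(Y)$. It locates $t$ in the array $\mathrm{post}(s)$ by binary search. It then inspects the entries at distance $1,2,\dots$ on both sides of $t$, until it meets an element of $Y$ or exhausts the array. Its analysis uses a packing argument familiar from greedy online Steiner trees [14].

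**Lemma 4.2.** *Let $Y_0\supseteq\dots\supseteq Y_h$ with $h\le p$, and let $t_i\in\mathrm{post}(s)\cap(Y_{i-1}\setminus Y_i)$. The calls $\mathrm{Probe}(s,t_i,Y_i)$ for $1\le i\le h$ take $O(|\mathrm{post}(s)|\log p)$ time in total.*

*Proof.* Let $d=|\mathrm{post}(s)|$, and let $e_i\le d$ be the distance at which call $i$ stops. If $i<i'$ then $t_{i'}\in Y_i$, so $t_i$ and $t_{i'}$ are at least $e_i$ positions apart. The calls with $e_i\ge e$ therefore start at positions pairwise at least $e$ apart, and there are at most $2d/e$ of them. Hence the $k$-th largest distance is at most $2d/k$, and $\sum_i e_i=O(d\log p)$.

The $t_i$ are distinct, so $h\le d$ and $h\log_2d\le h\log_2h+d$. The binary searches thus fit in the same bound. ∎

### 4.2 Relation Stability

**Lemma 4.3.** *Apart from splitting blocks and maintaining $N$ and $\mathrm{Hit}$, QSim can be run in $O(pq)$ time and $O(p^2)$ words.*

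*Proof.* For each block $A$ and each $E\in\mathrm{Top}(r_A)$ we keep a *token* $(A,E)$, with *owner* $r_A$ and *target* $E$. Tokens are recorded in a matrix and in one list per target. We also keep
$$\mathrm{Count}(A,C)=\text{the number of tokens }(A,E)\text{ with }E\rhd C.$$
Then $\mathrm{Above}(A,C)$ holds iff $\mathrm{Count}(A,C)>0$. Both criticality and the inclusion $C\subseteq\;\downarrow r_A$ can thus be tested in constant time.

*Creating tokens.* Suppose that $r_A$ has tokens for some subset of $\mathrm{Top}(r_A)$, and that $\mathrm{Count}$ agrees with them. Call $C$ *missing* for $A$ if $\mathrm{Hit}(A,C)$ holds, $\mathrm{Count}(A,C)=0$, and there is no token $(A,C)$. The procedure $\mathrm{Complete}(A)$ repeatedly takes a maximal missing block $E$, creates the token $(A,E)$, and increments $\mathrm{Count}(A,C)$ for all $C\lhd E$.

Each such $E$ is in $\mathrm{Top}(r_A)$. Otherwise $r_A$ hits some $E'\rhd E$. This $E'$ is not missing, so it lies at or below the target of a token of $r_A$, and then $\mathrm{Count}(A,E)>0$, a contradiction.

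On exit, every block hit by $r_A$ lies at or below such a target, so the targets are exactly $\mathrm{Top}(r_A)$. The cost is $O(p)$, plus $O(p)$ per new token. We call $\mathrm{Complete}$ for every initial or newly appointed representative, starting with no tokens and zero counts.

*Split step.* Consider the representatives that existed before $B$ was split. A token with target $B$ moves to $B^+$ if its owner hits $B^+$, and to $B^-$ otherwise. Both parts compare with other blocks as $B$ did, so the tokens again describe the sets $\mathrm{Top}$.

Column $B$ of $\mathrm{Count}$ is copied to both parts, and $\mathrm{Count}(A,B^-)$ is incremented for each token $(A,B^+)$. No other count changes. The losses are exactly the pairs $(A,B^+)$ such that a token of $r_A$ moved to $B^-$. All this, including the choice of $D$ and the update of $\trianglelefteq$, takes $O(p)$ time.

*Deletion step.* Remove $\mathrm{Del}$ from the order. For each $(C,E)\in\mathrm{Del}$ and each token $(A,E)$, decrement $\mathrm{Count}(A,C)$, and *record* $(A,C)$ if the count reaches zero. Existing targets stay maximal because the order has shrunk. A block $C$ can have become missing for $A$ only if $(A,C)$ was recorded.

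Now go through the recorded pairs $(A,C)$, and call $\mathrm{Complete}(A)$ whenever $C$ is currently missing for $A$. Each call creates at least one token. Every loss is a recorded pair, so a second pass identifies the losses.

*Maintaining $\mathrm{Fail}$.* Initially, and after each step, we do the following.

- For each loss $(B,C)$ and each token $(A,C)$, set $\mathrm{Fail}(A,B)$.
- For each new token $(A,C)$ and each $B$ with $C\not\subseteq\;\downarrow r_B$, set $\mathrm{Fail}(A,B)$.
- For each new representative $r_B$ and each token $(A,C)$ with $C\not\subseteq\;\downarrow r_B$, set $\mathrm{Fail}(A,B)$.

By (1), $\mathrm{Fail}(A,B)$ holds iff some token $(A,C)$ has $C\not\subseteq\;\downarrow r_B$. If this has just become true and neither the token nor $r_B$ is new, then $(B,C)$ is a loss. So the three rules keep the matrix exact.

*Worklists.* We use two lists of pairs of representatives. The first contains all critical pairs. It receives every initial pair, every pair involving a part of a block just split, and every recorded pair. No other pair can become critical. Entries are tested when they are extracted.

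The second list receives a pair when $\mathrm{Fail}$ is first set for it. A deletion step empties this list and keeps the pairs with $A\lhd B$. This yields $\mathrm{Del}$, because pairs extracted earlier are permanently outside $\mathrm{Rel}$.

*Cost.* A token is never destroyed and never changes owner, and its target only shrinks. By Theorem 3.2 there are $q$ tokens at the end, so only $q$ are ever created. The calls to $\mathrm{Complete}$ and the last two rules for $\mathrm{Fail}$ therefore cost $O(pq)$.

Charge a decrement caused by $(C,E)\in\mathrm{Del}$ and a token $\tau$ to the pair $(\tau,r_C)$. From then on, $r_C$ is related to no state in the target of $\tau$, so this pair is not charged again. Charge the visit of a token $\tau$ for a loss $(B,C)$ to $(\tau,r_B)$. From then on, the target of $\tau$ is disjoint from $\downarrow r_B$, so this charge is not repeated either.

Each kind of charge totals at most $pq$. The remaining work is proportional to these charges plus $O(p^2)$. ∎

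### 4.3 Partition Stability

The matrices $N$ and $\mathrm{Hit}$ are initialized in $O(m+p^2)$ time. A split on the mixed pair $(B,D)$, where possibly $B=D$, has three stages.

- **(S1)** List one of the sets $B^+$ and $B^-$.
- **(S2)** Swap the listed states to one end of the interval of $B$ and add up their weights. This identifies the lighter part $X$ and the heavier part $Z$. Scan the transitions leaving $X$ to obtain $|X\cap\mathrm{pre}(C)|$ for every old block $C$, including $B$. Obtain $|Z\cap\mathrm{pre}(C)|$ by subtraction. Rename $X$.
- **(S3)** Scan the transitions entering $X$. For each distinct source $s$, *test* whether $s\in\mathrm{pre}(Z)$.

For each block $A$ of the new partition, $N(A,X)$ is the number of tested states in $A$. Likewise, $N(A,Z)$ is $|A\cap\mathrm{pre}(B)|$ minus the number of states of $A$ that failed the test. The tests also give the new columns of $\mathrm{Hit}$, since an untested state misses $X$ and hits $Z$ iff it hit $B$. The row of the new representative is read from its successors.

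By Lemma 4.1, the total cost is $O(p^2+m\log p)$, plus a constant times the cost of (S1) and of the tests. We implement these two tasks in two ways. Both rely on the following observation.

> $(\ast)$ Consider a split on $(B,D)$, whose names are $(\beta,\delta)$. If $B^+$ keeps the name $\beta$, then every later block named $\beta$ lies in $\mathrm{pre}(D)$. If $B^-$ keeps it, then the pair named $(\beta,\delta)$ is never mixed again.

**Lemma 4.4.** *All stages (S1) and all tests can be performed in $O(m\log p+p^2)$ time and $O(m+p^2)$ words.*

*Proof.* As in [17], each transition $s\to t$ points to a shared counter holding $|\mathrm{post}(s)\cap P(t)|$, and unused counters are freed. Much as in [10], each pair of names has a doubly linked list of the transitions between the two blocks. A split affects only transitions with an endpoint in $X$, so both structures are updated in $O(w(X))$ time. The counters answer each test in constant time.

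Some pairs of names are *watched*. A watched pair $(\beta,\delta)$ has a list $\mathrm{Lost}(\beta,\delta)$ with the following invariant: a state named $\beta$ is on the list iff it does not hit the block named $\delta$. Pairs involving a fresh name are unwatched. To keep the invariant, whenever $s$ fails a test we append it to the list for the names of $P(s)$ and $Z$, if that pair is watched.

Consider (S1) for a pair named $(\beta,\delta)$. If the pair is watched, we obtain $B^-$ by consuming $\mathrm{Lost}(\beta,\delta)$ and keeping the states still named $\beta$. Otherwise we obtain $B^+$ by reading the transitions from $B$ to $D$. Between (S2) and (S3), the pair becomes watched, with an empty list, if $Z=B^+$, and unwatched if $Z=B^-$. This agrees with the invariant, which (S3) then maintains, also when $\beta=\delta$.

If the lists hold more than $W$ entries at the end of a split, we *reset*: all lists are discarded and all pairs become unwatched. The lists thus occupy $O(W)$ words. By Lemma 4.1, at most $W\log_2p$ entries are ever appended. This bounds the cost of consuming or discarding them, and it shows that there are at most $\log_2p$ resets.

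Suppose finally that a transition is read in two executions of (S1). By $(\ast)$, either one of its endpoints was renamed or a reset occurred in between. By Lemma 4.1, the number of readings is at most $m+W\log_2p+m\log_2p$. ∎

**Lemma 4.5.** *For any $j\ge1$, all stages (S1) and all tests can be performed in $O(pm/j+jm\log p+p^2)$ time and $O(n+p^2)$ words.*

*Proof.* Call a block *large* if its weight exceeds $W/j$. Call a name large if a large block ever bears it. The last large block with a given name has no large proper descendant, since otherwise its heavier part would be large. These last blocks are therefore pairwise disjoint, so there are at most $j$ large names.

Let $F_\beta$ be the first block named $\beta$. It is an initial block or a lighter part, so Lemma 4.1 gives
$$\sum_\beta w(F_\beta)=O(m\log p).\tag{2}$$

*Tests.* If $Z$ is not large, we mark $\mathrm{pre}(Z)$ in $O(W/j)$ time. If $Z$ is large, we test a source $s$, found through a transition $s\to t$ with $t\in X$, by calling $\mathrm{Probe}(s,t,Z)$. For a fixed $s$ and a fixed name of $Z$, these calls satisfy the hypothesis of Lemma 4.2. Summing over all states and large names, the tests cost $O(pm/j+jm\log p)$.

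*Stage (S1).* If $B$ is not large, we scan the transitions leaving $B$. Failing that, if $D$ is not large, we scan those entering $D$. These cases cost $O(pm/j)$ in total. Now let both blocks be large, with names $(\beta,\delta)$.

At the first split on this pair of names, we scan the transitions leaving $B$. This costs $O(w(F_\beta))$, which by (2) sums to $O(jm\log p)$ over all pairs of large names.

At a later split on this pair, let $D'$ be the block that was named $\delta$ when the previous such split began. By $(\ast)$ we have $B\subseteq\mathrm{pre}(D')$, so every state of $B^-$ has a successor in $D'\setminus D$. States are swapped only within blocks, so $D'$ still occupies its old interval. We store the endpoints of that interval with the pair $(\beta,\delta)$, which lets us enumerate $D'\setminus D$.

We scan the transitions entering $D'\setminus D$. For each distinct source $s\in B$, found through $s\to t$, we call $\mathrm{Probe}(s,t,D)$. The negative answers give exactly $B^-$. For a fixed pair of names, the successive sets $D'\setminus D$ are disjoint subsets of $F_\delta$. By (2), the scans cost $O(jm\log p)$ in total.

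It remains to bound these probes. Fix $s$ and $\delta$, and consider two consecutive ones, made in splits number $i<i'$. Let $\beta$ be the name of $s$ when split $i'$ begins, and let $i''<i'$ be the previous split on $(\beta,\delta)$. The state $s$ bore the name $\beta$ from the start of split $i''$ to the start of split $i'$. If $i''<i$, then split $i$ would also be on $(\beta,\delta)$, contradicting the choice of $i''$.

Hence $i''\ge i$, and the second probe starts from an element of the set searched by the first. Lemma 4.2 applies, so the probes cost $O(jm\log p)$ in total. ∎

### 4.4 Working in Optimal Space

The third implementation uses neither tokens, nor matrices of counters, nor the array of states.

**Lemma 4.6.** *QSim can be run in $O(pm\log p)$ time and $O(p^2+n\log p)$ bits.*

*Proof.* Let $k$ be the current number of blocks. We number the blocks in the order in which their representatives were appointed. We store the block number and $O(1)$ marks for each state, and $O(1)$ words for each block. We also store bit matrices for $\trianglelefteq$, $\mathrm{Hit}$, $\mathrm{Above}$, $\mathrm{Fail}$ and the mixed pairs. This fits the space bound because $p\log_2n\le p\log_2p+n$. These data suffice to run QSim, since $N(B,D)>0$ iff $(B,D)$ is mixed or $\mathrm{Hit}(B,D)$ holds.

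To enumerate blocks, cut $\Sigma$ into $\lceil n/k\rceil$ chunks of at most $k$ consecutive states. Within each chunk, link the states of each block in a list, using $k$ list heads and pointers local to the chunk. This takes $O(n\log k)$ bits and lists a block $C$ in $O(n/k+|C|)$ time. The lists and the block numbers are rebuilt in $O(n)$ time after each split.

*Split step.* A constant number of passes over the input performs the split and recomputes the affected rows and columns of $\mathrm{Hit}$ and of the mixed matrix. The same passes compute the two new columns of $\mathrm{Above}$, which reveal the losses $(A,B^+)$.

For the new representative $r$, the rows of $\mathrm{Above}$ and $\mathrm{Fail}$ are computed from $\mathrm{post}(r)$ in $O(p\,w(r))$ time, using (1). Its column of $\mathrm{Fail}$ takes $O(m)$ time. Initial representatives are treated likewise. The total is $O(pm)$.

*Deletion step.* Fix the set $\mathrm{Del}$ first, and then remove its pairs one at a time. Write $U_C=\{y\mid C\lhd P(y)\}$, with respect to the current matrix. After removing $(C,E)$, scan the transitions entering $E$. For each distinct source that is a representative $r_A$, found through $r_A\to t$, set
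$$\mathrm{Above}(A,C):=\mathrm{Probe}(r_A,t,U_C).$$
If the answer is negative and $\mathrm{Hit}(A,C)$ is false, then $(A,C)$ is a loss. All losses of the step arise in this way.

A pair $(r_C,x)$ leaves $\mathrm{Rel}$ only once, so the scans cost $O(pm)$. While a block $C$ exists, $U_C$ only shrinks, and each deletion $(C,E)$ removes the representative $r_E$ from it. Lemma 4.2 therefore applies to each representative and each of the fewer than $2p$ blocks. The probes cost $O(pm\log p)$.

*Losses.* For a loss $(B,C)$, scan the transitions entering $C$, and set $\mathrm{Fail}(A,B)$ for each source that is a representative $r_A$. By (1), this keeps $\mathrm{Fail}$ exact. A state leaves $\downarrow r_B$ only once, so the cost is $O(pm)$.

*Overheads.* Up to any moment with $k$ blocks, there have been at most $k^2$ deleted pairs and $k^2$ losses, since each pair of representatives accounts for at most one of each. The terms $n/k$ in the enumerations thus sum to $\sum_{2^i\le p}O(4^i\,n/2^i)=O(pn)$.

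The worklists are as in Lemma 4.3, with the recorded pairs replaced by those for which $\mathrm{Above}$ turns false. They receive $O(p^2)$ insertions. We store each of them, and $\mathrm{Del}$, as a bit matrix under a complete binary tree whose nodes hold the OR of their children. This takes $O(p^2)$ bits, and $O(\log p)$ time per insertion or extraction. ∎

### 4.5 Complexity

**Theorem 4.7.** *The partition $P_{\rm sim}$ and the simulation order on its blocks can be computed deterministically within each of the following pairs of bounds:*

- **(a)** *$O(m\log p+pq)$ time and $O(p^2\log p+m\log n)$ bits;*
- **(b)** *$O(m\sqrt{p\log p}+pq)$ time and $O(p^2\log p+n\log n)$ bits;*
- **(c)** *$O(pm\log p)$ time and $O(p^2+n\log p)$ bits.*

*Proof.* Correctness is Theorem 3.2, and (c) is Lemma 4.6.

*Space.* By Lemmas 4.3 to 4.5, implementation (a) uses $O(p^2+m)$ words and (b) uses $O(p^2+n)$ words. If $p^2\le n$ then $p^2\log n\le n\log n$, and otherwise $\log n=O(\log p)$. This gives the stated numbers of bits.

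*Time.* Lemmas 4.3 and 4.4 give (a). For (b), we would apply Lemma 4.5 with $j=\lceil\sqrt{p/\log_2(p+1)}\,\rceil$, but $p$ is not known in advance. We therefore try the guesses $\hat p=|P_\ell|,\,2|P_\ell|,\,4|P_\ell|,\dots$ in its place, restarting whenever the number of blocks is about to exceed $\hat p$.

Such a run has at most $\hat p$ blocks and representatives. It creates at most $q$ tokens, because it is an initial part of a complete run. The analysis above bounds its time by $O(m\sqrt{\hat p\log\hat p}+\hat pq)$. These bounds grow geometrically and the last guess is less than $2p$, which proves (b). ∎

## 5 Dense Structures

We now speed up the state-level fixpoint computation of [12]. Its basic task is to maintain $\mathrm{pre}(Y)$ while a set $Y$ loses one element at a time.

Larsen and Williams [15] compute $\mathrm{pre}(Y)$ for one set in $n^2/2^{\Omega(\sqrt{\log n})}$ amortized time. They store sparse rectangles of the adjacency matrix and find the entries outside them by an orthogonal vectors computation. We adapt their method so that a bound of the same form pays for an entire sequence of deletions from $Y$.

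Let $g=2^{\lfloor\varepsilon\sqrt{\log_2n}\rfloor}$ for a small constant $\varepsilon>0$, and assume that $n$ is large. The notation $\tilde O$ hides powers of $\log n$. "With high probability" means with error at most $n^{-c}$, for any chosen constant $c$.

We use Coppersmith's theorem [6] in the form applied in [1]: an $L\times L^{0.1}$ matrix and an $L^{0.1}\times L$ matrix over $\mathbb F_2$ can be multiplied in $L^2\log^{O(1)}L$ time. The next lemma is due to Abboud, Williams and Yu [1]. We include the argument to fix the parameters.

**Lemma 5.1.** *Let $\sqrt n\le L\le n$ and $d\le g^{11}$. Take two families of $L$ groups, each group holding at most $g$ vectors of $\{0,1\}^d$. In $\tilde O(L^2)$ time one can find, with high probability, all pairs of groups $(F,G)$, one from each family, such that some $a\in F$ and $b\in G$ have disjoint supports.*

*Proof.* Let $t=2\log_2g+2$, and choose uniformly random sets $S_1,\dots,S_t\subseteq\{1,\dots,d\}$. Over $\mathbb F_2$ put
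$$f(a,b)=\prod_{i=1}^t\Big(1+\sum_{l\in S_i}a_lb_l\Big).$$
This equals $1$ if the supports are disjoint, and otherwise it equals $1$ with probability $1/(4g^2)$.

Choose random bits $c_{uv}$, and consider $\sum_{u,v}c_{uv}f(F_u,G_v)$, where $F_u$ and $G_v$ range over the vectors of the two groups. This sum is $1$ with probability $1/2$ if $(F,G)$ is to be reported, and with probability at most $1/4$ otherwise.

After expansion, the sum is an inner product of a vector depending on $F$ and a vector depending on $G$. Their length is at most $g^2(d+1)^t=2^{O(\varepsilon^2\log n)}$, which is at most $L^{0.1}$ for small $\varepsilon$. One matrix product thus evaluates the sum for all pairs of groups, and $O(\log n)$ independent repetitions separate the two cases. ∎

**Lemma 5.2.** *Fix a directed graph on $\Sigma$, and let $h\le n^2$ given subsets of $\Sigma$ undergo adaptively chosen deletions. One can maintain a bit vector for $\mathrm{pre}(Y)$ for each of these sets $Y$, and report the states that leave it, in total time $\tilde O(hn^2/g+n^2g^2)$ with high probability.*

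*Proof.* Build the adjacency matrix. For each $Y$, divide its deletions into $O(g^4)$ *phases* of at most $\lfloor n/g^4\rfloor$ deletions each. At first every state is *implicit* for $Y$.

At the start of a phase, estimate $|\mathrm{post}(x)\cap Y|$ for each implicit state $x$ from $O(g^4\log n)$ fresh uniform samples of $\Sigma$. By Chernoff bounds, with high probability we obtain a set $X$ of implicit states with two properties. It contains all those with at most $n/g^4$ successors in $Y$, and it contains none with more than $4n/g^4$. The implicit states outside $X$ stay in $\mathrm{pre}(Y)$ throughout the phase.

The states of $X$ now become *explicit* for good. We list all edges in $X\times Y$, file them by target, and keep a counter for each source. Deleting $y$ from $Y$ decrements the counter of the source of each edge filed under $y$. For each $Y$, the sampling costs $\tilde O(ng^8)$ and the counters cost $O(n^2/g^4)$. It remains to list the edges quickly.

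All the sets share one growing collection of rectangles $X_l\times Y_l$. A pair of states is *covered* if it lies in one of them. We keep a bit matrix of the covered pairs and, for each $x$, a list $K(x)$ of the covered edges leaving $x$. A pair $(x,y)$ is uncovered iff the sets $\{l\mid x\in X_l\}$ and $\{l\mid y\in Y_l\}$ are disjoint.

If $|X|<n/g^8$, we inspect all of $X\times Y$. Otherwise we proceed as follows.

1. Obtain the covered edges by filtering $K(x)$ for each $x\in X$.
2. Cut $X$ and $Y$ into groups of $g$ states, the last ones possibly smaller, and put $L=\lceil|X|/g\rceil\ge\sqrt n$. Apply Lemma 5.1 to the groups of $X$ and to each of $O(n/|X|)$ batches of $L$ groups of $Y$, padding with empty groups. Inspect every reported pair of groups in full. This finds all uncovered pairs of $X\times Y$, and hence the remaining edges.
3. Let $X'$ consist of the $x\in X$ with at least $n/g^3$ uncovered pairs in $\{x\}\times Y$. If $|X'|\ge n/g^8$, add the rectangle $X'\times Y$, and update the bit matrix and the lists $K(x)$.

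A state $x$ belongs to at most $g^3$ sets $X_l$, because each of them covers at least $n/g^3$ new pairs in its row. Each adds at most $4n/g^4$ edges to $K(x)$, so $|K(x)|\le4n/g$. Since $|X_l|\ge n/g^8$, there are at most $g^{11}$ rectangles, as Lemma 5.1 requires.

Step 1 therefore costs $O(|X|n/g)$. Steps 2 and 3 cost $\tilde O(|X|n/g^2+g^2u)$, where $u$ is the number of uncovered pairs in $X\times Y$. At most $|X|n/g^3+n^2/g^8$ of these pairs remain uncovered after step 3.

So in either case one listing costs $\tilde O(|X|n/g+n^2/g^6)$, plus $\tilde O(g^2)$ per newly covered pair. For a fixed $Y$ there are $O(g^4)$ listings and their sets $X$ are disjoint, which gives $\tilde O(n^2/g)$. At most $n^2$ pairs are ever newly covered.

Every random test uses fresh randomness, so its error bound holds conditionally on the history. A union bound over the polynomially many tests completes the proof. ∎

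**Theorem 5.3.** *The simulation preorder of any Kripke structure with $n$ states can be computed, with high probability, in $n^3/2^{\Omega(\sqrt{\log n})}$ time.*

*Proof.* Start with $R=\{(a,b)\mid\ell(a)=\ell(b)\}$. Cut $\Sigma$ into $\lceil\sqrt g\,\rceil$ intervals of size $O(n/\sqrt g)$. By Lemma 5.2, applied to $\to$ and to its inverse, we maintain two families of sets:

- $\mathrm{pre}(R(x))$ for each state $x$, where $R(x)=\{y\mid(x,y)\in R\}$;
- $\mathrm{post}(Z_{b,I})$ for each state $b$ and interval $I$, where $Z_{b,I}=\{a\in I\mid(a,b)\in R\}$.

A pair $(x,b)$ enters a queue when $b\notin\mathrm{pre}(R(x))$ first holds, possibly at the start. To process it, go through the intervals $I$. Whenever $x\in\mathrm{post}(Z_{b,I})$, scan $I$ and remove from $R$ all pairs $(a,b)$ with $a\in I$ and $a\to x$.

These removals preserve $R_{\rm sim}\subseteq R$, because $b$ cannot match the transition $a\to x$. When the queue is empty, $(a,b)\in R$ and $a\to x$ imply $b\in\mathrm{pre}(R(x))$. Then $R$ is a simulation, so $R=R_{\rm sim}$.

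At most $n^2$ pairs are queued, and each costs $O(\sqrt g)$ lookups. Every scan removes at least one pair from $R$, so the scans cost $O(n^3/\sqrt g)$. Maintaining the $O(n\sqrt g)$ sets costs $\tilde O(n^3/\sqrt g)$. The total is $n^3/2^{\Omega(\sqrt{\log n})}$. ∎

## 6 Conclusion and Further Work

QSim computes the simulation preorder in $O(m\log p)$ time plus $O(pq)$, which is the classical bound evaluated on the minimal structure. Within the space used by Ranzato and Cécé, the first term becomes $O(m\sqrt{p\log p})$. In optimal space, QSim is within a factor $\log p$ of the previous best time.

Three questions remain open. Can the time of (a) be reached in the space of (b)? Can the factor $\log p$ be removed from (c)? Finally, Theorem 5.3 is randomized, makes no attempt to save space, and does not reach $O(n^{3-\delta})$ for any $\delta>0$. Does a truly subcubic algorithm exist for cyclic structures, as asked in [4]?
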